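\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,esint,enumitem,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cT}{\textup{(T)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\SO}{SO}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniform extensions on perforated domains]{Uniform extensions of manifold-valued Sobolev maps on perforated domains:\\ the sharp topological condition}
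\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gavioli, Happ and Pagliari proved that $W^{1,p}$ maps from a periodically perforated domain in $\R^d$ to a closed manifold $N$ extend across the holes with bounds independent of the scale, provided $1<p<d$ and $N$ is $\lfloor p-1\rfloor$-connected. We remove both assumptions. For isolated holes and every $1\le p<\infty$, we give a necessary and sufficient topological condition for all maps to extend. If $N$ belongs to a class containing all compact symmetric spaces, then every map that has an extension has one with uniform bounds, whatever the shape of the holes. If the solid part is sufficiently connected, uniform extensions exist for every $N$. We also prove interior versions for general periodic sets, and show by examples that the bounds can fail outside these cases. The main tool is the fact that, for these targets, linear bounds on Lipschitz nullhomotopies imply linear bounds on Sobolev nullhomotopies.

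\medskip
\noindent{\it 2020 Mathematics Subject Classification:} 46E35, 46T10, 55S35, 35B27.

\smallskip
\noindent{\it Keywords and phrases:} Sobolev extension, perforated domain, manifold constraint, quantitative nullhomotopy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Compactness arguments on a perforated set $\Om_\eps\subset\Om\subset\R^d$ usually begin by filling the holes, at a cost in energy that does not depend on their size $\eps$. For vector-valued maps this goes back to \cite{CSJP,ACDP}. In models of magnets, liquid crystals or Cosserat media, a map $f\in W^{1,p}(\Om_\eps;N)$ is constrained to a compact manifold $N$. One then looks for $\tilde f_\eps\in W^{1,p}(\Om;N)$ that agrees with $f$ on $\Om_\eps$ and satisfies
\begin{gather}
\|\tilde f_\eps\|_{L^p(\Om)}\le C\|f\|_{L^p(\Om_\eps)},\label{eq:Lp}\\
\|D\tilde f_\eps\|_{L^p(\Om)}\le C\|Df\|_{L^p(\Om_\eps)},\label{eq:grad}
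\end{gather}
with $C$ independent of $\eps$ and $f$.

Gavioli, Happ and Pagliari \cite[Theorem~3.1]{GHP} obtained such extensions when $1<p<d$ and $N$ is $\lfloor p-1\rfloor$-connected, by means of the singular retraction of Hardt and Lin \cite{HL}. They asked for necessary conditions, and whether a nontrivial fundamental group, or finite homotopy groups, can be allowed \cite[Section~5]{GHP}. The other closely related result is Van Schaftingen's solution of the trace problem \cite{VS24}, which can be applied in each hole. For $p<d$ it requires $\pi_1(N),\dots,\pi_{\lfloor p-2\rfloor}(N)$ to be finite and $\pi_{\lfloor p-1\rfloor}(N)$ to vanish, and on a bounded domain its estimate is nonlinear. These conditions are necessary for the extension of general traces. Thus neither result covers $\Sp^1$, $\R\mathrm P^2$ or $\SO(3)$ for $p=2<d$, or $\Sp^2$ for $3\le p<d$.

Set $m\coloneqq\min\{\lfloor p\rfloor,d\}$, and let $Q_1$ be the solid part of the periodicity cell. Our main result, Theorem~\ref{thm:main}, concerns isolated holes and all $1\le p<\infty$. It has two parts. First, all maps extend if and only if
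\begin{center}
\emph{every continuous map from the $m$-skeleton of $Q_1$ to $N$\\ is nullhomotopic on the $(m-1)$-skeleton.}
\end{center}
Second, every map that has an extension has one satisfying \eqref{eq:Lp}--\eqref{eq:grad}, provided that $N$ belongs to a class that we call \emph{$(m-1)$-tame}, or that $Q_1$ is $(m-1)$-connected. The tame class contains the targets of \cite{GHP} and of \cite{VS24} described above. For every $m$, it also contains all spheres, projective spaces, Grassmannians, compact connected Lie groups and nonpositively curved manifolds. For all of these, the displayed condition is therefore necessary and sufficient for uniform extension. Theorem~\ref{thm:per} is an interior version for general periodic sets. We place $N$ so that it avoids the origin, which matters only for \eqref{eq:Lp}; see Remark~\ref{rmk:origin}.

The first part is a rather direct consequence of the homotopy theory of Sobolev maps due to White \cite{Wh} and Hang and Lin \cite{HaLi}. The difficulty lies in \eqref{eq:grad}. For $p<d$, the rescaled energy of one cell may be of order $\eps^{p-d}$ even along sequences of bounded energy. We therefore need nullhomotopies whose cost is \emph{linear} in an arbitrarily large energy, in the presence of infinite homotopy groups. For Lipschitz constants, such bounds were proved by Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} and by Berdnikov and Manin \cite{BM}. Our main new tool, Proposition~\ref{prop:null}, transfers them to $W^{1,p}$.

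Its proof borrows several ideas. We use Lipschitz truncation by the maximal function \cite{AF} and Lipschitz extension over the skeleta of a Whitney decomposition; for their use with constrained maps, see \cite{HS} and the references therein. Sums of homotopy classes are represented by packing cubes, as in \cite{Gr}. Decompositions of Sobolev maps into bubbles, together with a finiteness assumption on the action of $\pi_1(N)$, appear in \cite{VS20}.

Some assumption beyond topology is needed for \eqref{eq:grad}. Adapting an example from \cite{CDMW,CMW}, we exhibit a simply connected target for which all maps extend but \eqref{eq:grad} fails. For unbounded holes we find a further obstruction, which already occurs for $N=\Sp^2$.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} introduces the topological condition, the tame targets and the perforated domains. In Section~\ref{sec:constr} we state and prove the extension theorems and specialize them to some common targets. Section~\ref{sec:nec} contains the necessary conditions and the counterexamples, and Section~\ref{sec:concl} returns to the questions of \cite{GHP}. A known lemma on homotopy types is proved in the appendix.

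\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and mathematical setting}
Throughout, $d\ge2$, $1\le p<\infty$ and $m=\min\{\lfloor p\rfloor,d\}$. The target $N\subset\R^l\setminus\{0\}$ is a compact connected $C^2$-submanifold without boundary, and $\Pi$ is the nearest point projection, which is $C^1$ near $N$. We write $I=[0,1]$ and $Q=(-\frac12,\frac12)^d$. The closed unit ball of $\R^k$ is $B^k$, and $B_r\subset\R^d$ is the open ball of radius $r$ centered at the origin. For open $\Om$ we set $\Om(t)\coloneqq\{x\in\Om:\dist(x,\p\Om)>t\}$. Positive constants $c,C$ may change from line to line.

A \emph{complex} is a locally finite simplicial complex in a Euclidean space, or the product of one with $I$. Its $k$-skeleton is $X^k$. If $X$ is finite, an element $u$ of $W^{1,p}(X;N)$ is a family of maps $u_\sigma\in W^{1,p}(\sigma;N)$, one for each cell of each dimension, such that the trace of $u_\sigma$ on a facet $\tau$ is $u_\tau$. We put
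\[
\|Du\|_{p,X}^p\coloneqq\sum_{\sigma\subset X}\int_\sigma|Du_\sigma|^p .
\]
In particular, $\|Du\|_{p,\sigma}$ includes all faces of $\sigma$. If $\dim X<p$, then $u$ is continuous by Morrey's inequality. If $X\subset\R^d$, then $u$ is a Sobolev map in the interior of $X$.

We use two standard constructions (cf.\ \cite{Be,HaLi}) on a simplex $\sigma$ with barycenter at the origin.

\emph{Homogeneous extension.} If $\dim\sigma>p$, any $u\in W^{1,p}(\p\sigma;N)$ extends to $W^{1,p}(\sigma;N)$ as a map that is constant along rays. By polar coordinates,
\begin{equation}\label{eq:hom}
\|Du\|_{p,\sigma}\le C\|Du\|_{p,\p\sigma}.
\end{equation}
This applies whenever $m<\dim\sigma\le d$.

\emph{Extension of homotopies.} Let $J_\sigma\coloneqq(\sigma\times\{0\})\cup(\p\sigma\times I)$. For $x\in\sigma$, let $\zeta(x)$ be the point where the ray from $(0,2)$ through $(x,1)$ meets $J_\sigma$. The map $\zeta\colon\sigma\to J_\sigma$ is bi-Lipschitz. Any $U\in W^{1,p}(J_\sigma;N)$ extends to the prism by
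\begin{equation}\label{eq:hep}
U(x,t)\coloneqq U\Big(\zeta\Big(\frac{x}{2-t}\Big)\Big),\qquad\text{with}\quad \|DU\|_{p,\sigma\times I}\le C\|DU\|_{p,J_\sigma}.
\end{equation}
This preserves Lipschitz continuity and does not enlarge the range.

\subsection{Reminders on homotopy and a class of target manifolds}
We use \cite{Hat} for homotopy theory. The following lemma is due to White \cite{Wh}; see Appendix~\ref{app}.

\begin{lemma}\label{lem:white}
Let $G\subset\R^d$ be open, $f\in W^{1,p}_{\rm loc}(G;N)$, $X$ a finite complex, $\gamma\colon X\to G$ Lipschitz, and $0<r<\dist(\gamma(X),\p G)$.
\begin{enumerate}
\item For a.e.\ $a\in B_r$, the map $f_a\coloneqq f(\gamma(\cdot)+a)$ belongs to $W^{1,p}(X;N)$. For every cell $\sigma$,
\[
\int_{B_r}\int_\sigma|Df_a|^p\,da\le(\Lip\gamma)^p\,|\sigma|\int_{\gamma(\sigma)+B_r}|Df|^p .
\]
\item For these $a$, the restriction of $f_a$ to $X^{m-1}$ has a continuous extension $X^m\to N$.
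\item If $\dim X\le m-1$, the homotopy class $f_\#\gamma$ of $f_a$ is the same for a.e.\ $a\in B_r$, and it depends on $\gamma$ only through its homotopy class in $G$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $G$ be a CW complex, for instance a triangulated open subset of $\R^d$. The pair $(G,N)$ satisfies \emph{condition} \cT{} if every finite subcomplex $X$ is contained in a finite subcomplex $\hat X$ such that every continuous map $\hat X^m\to N$ is nullhomotopic on $X^{m-1}$.
\end{definition}

\begin{lemma}\label{lem:T}\leavevmode
\begin{enumerate}
\item Condition \cT{} depends on $G$ only through its homotopy type. If $G$ is homotopy equivalent to a finite CW complex $A$, it means that every continuous map $A^m\to N$ is nullhomotopic on $A^{m-1}$.
\item It holds if, for some $j\ge0$, $G$ is $j$-connected and $\pi_k(N)=0$ for $j<k\le m-1$.
\item Suppose that it holds for an open set $G\subset\R^d$, and let $\gamma$ be as in Lemma~\ref{lem:white}\,\textup{(iii)}. Then there is a compact set $S\subset G$, containing the image of $\gamma$, such that $f_\#\gamma$ is trivial for every $N$-valued $f$ of class $W^{1,p}$ near $S$.
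\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(A,N)$ satisfy \cT{}, and let $g\colon G\to A$ and $h\colon A\to G$ be cellular, with $h\circ g$ cellularly homotopic to the identity. Given $X$, take a finite subcomplex $X_1\supset g(X)$. Let $\hat X$ contain $h(\hat X_1)$ and the image of $X\times I$ under the homotopy. Any $w\colon\hat X^m\to N$ is homotopic on $X^{m-1}$ to $w\circ h\circ g$, and $w\circ h$ is nullhomotopic on $X_1^{m-1}$.

(ii) We may assume $j\le m-1$. The inclusion of $X^{m-1}$ is homotopic in $G^m$ to a map that is constant on $X^j$. Let $\hat X$ contain this homotopy. Any $w\colon\hat X^m\to N$ is then homotopic on $X^{m-1}$ to a map that is constant on $X^j$, and this map can be contracted skeleton by skeleton.

(iii) Deform $\gamma$ to a Lipschitz map into $X_1^{m-1}$, where $X_1$ is a finite subcomplex of $G$. Let $S$ be the union of $\hat X_1$ and the image of the deformation. By Lemma~\ref{lem:white}\,(ii) for the inclusion of $\hat X_1$, the map $f(\cdot+a)$ is nullhomotopic on $X_1^{m-1}$ for a.e.\ small $a$. Now apply Lemma~\ref{lem:white}\,(iii).
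\end{proof}

\begin{definition}\label{def:tame}
The manifold $N$ is \emph{$n$-tame} if
\begin{enumerate}[label=(\alph*)]
\item for every finite connected simplicial complex $X$ with $\dim X\le n$ there is $C$ such that every nullhomotopic $L$-Lipschitz map $X\to N$ has a $CL$-Lipschitz nullhomotopy $X\times I\to N$;
\item for $2\le k\le n$, the action of $\pi_1(N)$ on $\pi_k(N)$ factors through a finite group.
\end{enumerate}
\end{definition}

Every $N$ is $0$-tame. In (a) a bound $C(L+1)$ suffices, since for small $L$ one can project the linear homotopy to a value of the map. We quote two results on a simply connected finite complex $Y$ and a finite complex $X$.
\begin{itemize}
\item If $Y$ is rationally equivalent, through dimension $\dim X$, to a product of Eilenberg--MacLane spaces, then homotopic $L$-Lipschitz maps $X\to Y$ have a $C(X,Y)(L+1)$-Lipschitz homotopy \cite[Theorem~B]{CDMW}.
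\item If $Y$ is \emph{scalable}, then nullhomotopic $L$-Lipschitz maps $X\to Y$ have a $C(X,Y)(L+1)$-Lipschitz nullhomotopy \cite[Theorem~A]{BM}. Scalable means that $Y$ is formal and its real cohomology classes have flat differential forms as representatives, chosen by an algebra homomorphism. Simply connected compact symmetric spaces are scalable \cite[Section~1.2]{BM}.
\end{itemize}

\begin{lemma}\label{lem:tame}
The manifold $N$ is $n$-tame in each of the following cases:
\begin{enumerate}
\item $\pi_1(N)$ is finite, and so is $\pi_k(N)$ for $2\le k\le n-1$;
\item the universal cover of $N$ is compact and scalable;
\item $N$ admits a metric of nonpositive sectional curvature;
\item $N$ is finitely covered by a product of $n$-tame manifolds.
\end{enumerate}
In particular, every compact Riemannian symmetric space is $n$-tame for all $n$.
\end{lemma}

\begin{proof}
Nullhomotopic maps lift, so (a) can be checked in the universal cover. In cases (i) and (ii) the cover is compact, hence bi-Lipschitz to a finite complex, and (b) is clear. In case (i) the cover is rationally a point or a single Eilenberg--MacLane space through dimension $n$. So (a) follows from the quoted results. In case (iii), contract along geodesics in the universal cover, and note that $\pi_k(N)=0$ for $k\ge2$. Both conditions pass to products and from a finite cover to the base, which gives (iv). Finally, a compact symmetric space is finitely covered by the product of a torus and a simply connected compact symmetric space.
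\end{proof}

\subsection{Perforated domains}\label{sec:dom}
We keep the notation of \cite{GHP}. Let $E\subsetneq\R^d$ be nonempty, open, connected and $\Z^d$-periodic, with Lipschitz boundary. Put $Q_1\coloneqq Q\cap E$ and $Q_0\coloneqq Q\setminus\overline{Q_1}$. For a nonempty bounded open set $\Om$ and a fixed $\lambda>0$, let
\begin{equation}\label{eq:dom}
Z_\eps\coloneqq\{z\in\Z^d:\eps(Q_0+z)\subset\Om(\eps\lambda)\},\qquad
\Om_\eps\coloneqq\Om\setminus\bigcup_{z\in Z_\eps}\eps(\overline{Q_0}+z).
\end{equation}
We use $\Om_\eps$ for \emph{isolated holes}, that is, when $Q_0\Subset Q$. Then $Q_1$ is connected, and it is homotopy equivalent both to $\R^d\setminus\overline{Q_0}$ and to a finite complex. For general $E$ we use, as in \cite{ACDP},
\[
\Om_\eps^\star\coloneqq\Om\cap\eps E .
\]

\begin{remark}
In \cite[Theorem~3.1]{GHP} the set $\Om_\eps$ is also allowed when $Q_0$ touches $\p Q$. Some further assumption is then needed, even for scalar functions. Suppose that near the center of a face of $Q$ the complement of $E$ is $\{x_1\ge\frac12-h(x')\}$, with $h(x')=e^{-1/|x'|}$. If $z\in Z_\eps$ and $z+e_1\notin Z_\eps$, then near the corresponding point $\Om_\eps$ has two components, separated by a gap of width $\eps h$. A function equal to different constants on them has no $W^{1,p}$ extension for $p>1$, because $\int h^{1-p}=\infty$. This is why we treat general $E$ in the interior formulation.
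\end{remark}

Let $G$ be an open Lipschitz set that is periodic or has compact boundary. The flow of a smooth vector field transversal to $\p G$ gives a \emph{collar} (cf.\ \cite{HMT}). This is a bi-Lipschitz map $\kappa$ from $\p G\times(-1,1)$ onto a thin neighborhood of $\p G$, with $\kappa(x,0)=x$ and with $\kappa(x,t)\in G$ exactly for $t<0$. It is periodic if $G$ is. The inclusion of $G$ in
\[
G'\coloneqq G\cup\kappa(\p G\times[0,1))
\]
is a homotopy equivalence. The reflection $f(\kappa(x,t))\coloneqq f(\kappa(x,-t))$ extends Sobolev maps from $G$ to $G'$. It is local, preserves the constraint, and increases the energy by at most a constant factor.

\section{Construction of extensions without connectedness assumptions on $N$}\label{sec:constr}

We call $f\in W^{1,p}(\Om_\eps;N)$ \emph{extendable} if it is the restriction of a map in $W^{1,p}(\Om;N)$, and likewise for $\Om_\eps^\star$.

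\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, let $\Om$ be a bounded open Lipschitz set, and let $Q_0\Subset Q$. There are $\bar\eps,C>0$ such that the following hold for $0<\eps\le\bar\eps$.
\begin{enumerate}
\item Every $f\in W^{1,p}(\Om_\eps;N)$ is extendable if and only if $(Q_1,N)$ satisfies \cT.
\item Assume that $N$ is $(m-1)$-tame or that $Q_1$ is $(m-1)$-connected. Then every extendable $f\in W^{1,p}(\Om_\eps;N)$ has an extension $\tilde f_\eps\in W^{1,p}(\Om;N)$ satisfying \eqref{eq:Lp} and \eqref{eq:grad}.
\end{enumerate}
Hence, under the assumption in \textup{(ii)}, all maps have extensions satisfying \eqref{eq:Lp}--\eqref{eq:grad} if and only if \cT{} holds.
\end{theorem}

\begin{theorem}\label{thm:per}
Let $1\le p<\infty$ and $0\le j\le m-1$. Assume that $E$ is $j$-connected and that $\pi_k(N)=0$ for $j+2\le k\le m-1$. If $j<m-1$, assume also that $N$ is $(m-1)$-tame. Then there are $\mu,C>0$, depending only on $d,p,E,N$, with the following property.

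Let $\Om$ be bounded and open, $\eps>0$ and $f\in W^{1,p}(\Om_\eps^\star;N)$. If $(E,N)$ satisfies \cT{}, or if $f$ is extendable, there is $\tilde f_\eps\in W^{1,p}(\Om(\eps\mu);N)$ that equals $f$ on $\Om(\eps\mu)\cap\eps E$ and satisfies
\[
\|\tilde f_\eps\|_{L^p(\Om(\eps\mu))}\le C\|f\|_{L^p(\Om_\eps^\star)},\qquad
\|D\tilde f_\eps\|_{L^p(\Om(\eps\mu))}\le C\|Df\|_{L^p(\Om_\eps^\star)}.
\]
If \cT{} fails, then for all small $\eps$ some $f$ has no extension to $\Om(\eps\mu)$.
\end{theorem}

\begin{remark}
If $N$ is $(m-1)$-connected, it is $(m-1)$-tame and \cT{} always holds, by Lemmas~\ref{lem:tame} and~\ref{lem:T}. This is the case treated in \cite{GHP} for $1<p<d$. At the other extreme, both theorems give uniform extensions for \emph{every} $N$ if $p<2$, or if $p<d$ and the holes are disjoint balls. For $p<3$, Theorem~\ref{thm:per} applies with $j=0$ to every $E$ and every $1$-tame $N$.
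\end{remark}

\begin{remark}\label{rmk:origin}
If $\lambda\ge\sqrt d$, the proof gives Theorem~\ref{thm:main} for every bounded open $\Om$ and every $\eps$ with $Z_\eps\neq\emptyset$, with $C=C(d,p,Q_0,N)$. The normalization $0\notin N$ is used only for the $L^p$-bound on $\tilde f_\eps$. If $0\in N$, Poincar\'e's inequality in each cell gives that bound with an additional term $C\eps\|Df\|_{L^p}$, which we do not know how to remove in general.
\end{remark}

Both theorems rest on the following estimate.

\begin{proposition}\label{prop:null}
Let $1\le n<p$, let $X$ be a finite connected simplicial complex with $\dim X\le n$, and let $u\in W^{1,p}(X;N)$ be nullhomotopic. Then there is $U\in W^{1,p}(X\times I;N)$ with $U(\cdot,0)$ constant and $U(\cdot,1)=u$. If $N$ is $n$-tame, $U$ can be chosen with
\[
\|DU\|_{p,X\times I}\le C(X,p,N)\,\|Du\|_{p,X}.
\]
\end{proposition}

\subsection{Proof of the estimate for nullhomotopies}
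Until the proof of Proposition~\ref{prop:null}, we fix $1\le n<p$ and an $n$-tame $N$. Definition~\ref{def:tame}\,(a) gives:
\begin{itemize}
\item[(L)] For $1\le k\le n$, every nullhomotopic $L$-Lipschitz map $\Sp^k\to N$ has a $CL$-Lipschitz extension $B^{k+1}\to N$.
\end{itemize}
We prove the following two statements by simultaneous induction on $k=1,\dots,n$.
\begin{itemize}
\item[(R$_k$)] Every Lipschitz $u\colon B^k\to N$ is homotopic, relative to $\p B^k$, to a map $v$ with $\Lip v\le C\big(\Lip(u|_{\p B^k})+\|Du\|_{L^p}\big)$.
\item[(F$_k$)] Every nullhomotopic Lipschitz $u\colon\Sp^k\to N$ has a Lipschitz extension $V\colon B^{k+1}\to N$ with $\|DV\|_{L^p}\le C\|Du\|_{L^p}$.
\end{itemize}
We apply all three statements to simplices and prisms through scalings and bi-Lipschitz identifications with balls.

\begin{lemma}\label{lem:straight}
Let $0\le k\le n$, and assume \textup{(R$_i$)} and \textup{(F$_i$)} for $1\le i\le k$. Let $X$ be a simplicial complex of dimension at most $k$, each simplex carrying the metric of a regular simplex with unit edges. Let $u\colon X\to N$ be Lipschitz on each simplex. Then there is a homotopy $U$ from $u$ to a map $v$, stationary at the vertices and Lipschitz on each prism, such that for every simplex $\sigma$
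\[
\Lip(v|_\sigma)+\|DU\|_{p,\sigma\times I}\le C(k,p,N)\,\|Du\|_{p,\sigma}.
\]
\end{lemma}

\begin{proof}
We proceed over the skeleta. Let $\dim\sigma=i\ge1$, and suppose $U$ is defined on $J_\sigma$, with $U=u$ on the bottom. The top $u'=U\circ\zeta$ of the extension \eqref{eq:hep} equals $v$ on $\p\sigma$. Hence
\[
\Lip(u'|_{\p\sigma})+\|Du'\|_{L^p(\sigma)}\le C\|Du\|_{p,\sigma}.
\]
Define $v|_\sigma$ by applying (R$_i$) to $u'$. The map on $\p(\sigma\times I)$ given by $U$ on $J_\sigma$ and by $v$ on the top is then nullhomotopic, and its gradient has $L^p$-norm at most $C\|Du\|_{p,\sigma}$. Extend it to $\sigma\times I$ by (F$_i$).
\end{proof}

Let $O\subset\R^s$ be bounded and open, and let $\varrho\coloneqq\dist(\cdot,\p O)$. Subdividing small Whitney cubes, by coning over their faces in order of increasing dimension, gives a \emph{Whitney triangulation} of $O$. Its simplices fall into finitely many similarity classes. For $\dim\sigma\ge1$ the diameter $h_\sigma$ satisfies
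\[
c\varrho(x)\le h_\sigma\le\varrho(x)/10\qquad\text{for }x\in\sigma .
\]
Each vertex lies in at most $M_0$ simplices, and the sets $\sigma^*\coloneqq\bigcup_{x\in\sigma}B(x,\varrho(x)/4)$ have bounded overlap. All these constants and classes depend only on $s$. For a Lipschitz map $u\colon\overline O\to N$ we put
\[
L_\sigma\coloneqq\Big(h_\sigma^{-s}\int_{\sigma^*}|Du|^p\Big)^{1/p}.
\]
Note that $L_\sigma\le C\Lip u$, and that $L_\tau\le CL_\sigma$ for every face $\tau$ of $\sigma$ of positive dimension.

\begin{lemma}\label{lem:whitney}
Let $1\le k\le n$ and $s\ge k$, and assume \textup{(R$_i$)} and \textup{(F$_i$)} for $1\le i<k$. There is a homotopy $U\colon O^k\times I\to N$ from $u|_{O^k}$ to a map $v$, Lipschitz on each simplex, such that for every $k$-simplex $\sigma$
\begin{gather}
\Lip(v|_{\p\sigma})+\Big(\fint_\sigma|Dv|^p\Big)^{1/p}\le CL_\sigma,\label{eq:w1}\\
|U(x,t)-u(x)|\le Ch_\sigma\Lip u\qquad\text{for }(x,t)\in\sigma\times I.\label{eq:w2}
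\end{gather}
The constant does not depend on $O$ or $u$.
\end{lemma}

\begin{proof}
\emph{Step 1: moving the vertices.} For each vertex $b$, let $\xi_b$ be uniformly distributed in $B(0,\varrho(b)/10)$, independently of the others. Let $\phi$ be affine on simplices, with $\phi(b)=b+\xi_b$. On each $\sigma$ we have $\Lip\phi\le C$ and $|\phi(x)-x|<\varrho(x)/4$.

Let $g(y)\coloneqq\limsup_{y'\to y}|u(y')-u(y)|/|y'-y|$, so that $g\le|Du|$ a.e. Put $Z_\sigma\coloneqq\fint_\sigma(g\circ\phi)^p$ for $\dim\sigma\ge1$. Some barycentric coordinate of $x\in\sigma$ is at least $1/(s+1)$. Thus the law of $\phi(x)$ has density at most $Ch_\sigma^{-s}$ and is concentrated on $\sigma^*$. It follows that $\mathbb E Z_\sigma\le CL_\sigma^p$.

Now fix the $\xi_b$ one at a time. By Markov's inequality, each $\xi_b$ can be chosen so that, for all of the at most $M_0$ simplices $\sigma\ni b$, the expectation of $Z_\sigma$ given the choices already made grows by a factor of at most $2M_0$. The other conditional expectations do not change. A simplex has at most $s+1$ vertices, so in the end
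\[
\fint_\sigma|D(u\circ\phi)|^p\le CZ_\sigma\le C(2M_0)^{s+1}L_\sigma^p\qquad\text{for all }\sigma .
\]

\emph{Step 2: the homotopy.} Identify each simplex affinely with a regular simplex with unit edges. In this metric $\|D(u\circ\phi)\|_{p,\sigma}\le Ch_\sigma L_\sigma$. Apply Lemma~\ref{lem:straight} to $u\circ\phi$ on $O^{k-1}$, and extend the resulting homotopy over the $k$-simplices by \eqref{eq:hep}. Back in the Euclidean metric, its final map $v$ satisfies \eqref{eq:w1}.

Since $\dim J_\sigma=k<p$, Morrey's inequality bounds the oscillation of this homotopy on $J_\sigma$, hence on $\sigma\times I$, by $Ch_\sigma L_\sigma$. Preceding it with the homotopy $u(x+t(\phi(x)-x))$ gives $U$ and \eqref{eq:w2}.
\end{proof}

For $k\ge2$ and $\alpha\in\pi_k(N,y)$, let $|\alpha|$ be the infimum of the Lipschitz constants of its representatives $(I^k,\p I^k)\to(N,y)$. The next lemma is the central step of the induction.

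\begin{lemma}\label{lem:class}
Let $2\le k\le n$, and assume \textup{(R$_i$)} and \textup{(F$_i$)} for $1\le i<k$. If $\alpha\in\pi_k(N,y)$ is freely homotopic to a Lipschitz map $w\colon\Sp^k\to N$, then
\[
|\alpha|\le C(k,p,N)\,\|Dw\|_{L^p}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two elementary bounds.} By Morrey's inequality, there is $\delta>0$ such that $w$ is nullhomotopic whenever $\|Dw\|_{L^p}\le\delta$. The class $\alpha$ is obtained by transporting $w$ along a path. By Definition~\ref{def:tame}\,(b) and compactness, this path can be taken of bounded length. Thus $|\alpha|\le C(\Lip w+1)$. Since $\alpha=0$ when $\Lip w$ is small,
\begin{equation}\label{eq:free}
|\alpha|\le C\Lip w .
\end{equation}
Next, for any finite sum and with a constant independent of the number of terms,
\begin{equation}\label{eq:sum}
\Big|\sum_i\beta_i\Big|^k\le2^k\sum_i|\beta_i|^k .
\end{equation}
Indeed, take $\ell_i$-Lipschitz representatives with $\ell_i>0$, and put $\ell^k\coloneqq\sum_i\ell_i^k$. Dyadic cubes with sides in $(\ell_i/2\ell,\ell_i/\ell]$ have total volume at most $1$, so they can be packed into $I^k$ in order of decreasing size. Put the rescaled representatives on them, and the value $y$ elsewhere. This is a $2\ell$-Lipschitz representative of the sum.

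\emph{Step 2: a decomposition.} Let $A\coloneqq\|Dw\|_{L^p}>0$. We claim that there are finitely many classes $\alpha_i$, freely homotopic to Lipschitz maps $w_i$, such that
\begin{equation}\label{eq:dec}
\alpha=\beta+\sum_i\alpha_i,\qquad|\beta|\le CA,\qquad\sum_i\|Dw_i\|_{L^p}^k\le\tfrac12A^k .
\end{equation}

Fix a Lipschitz map $q\colon\R^k\to\Sp^k$ of degree one that is constant outside $B^k$. Averaging over rotations $R$, we find one for which $u\coloneqq w\circ R\circ q$ satisfies $\|Du\|_{L^p}\le CA$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and for large $\Lambda$ set
\[
O\coloneqq\{\mathcal M(|Du|^p)>(\Lambda A)^p\}.
\]
The constants in the rest of this step are independent of $\Lambda$. The set $O$ is open and contained in $B(0,2)$, and $|O|\le C\Lambda^{-p}$. The standard inequality
\[
|u(x)-u(x')|\le C|x-x'|\big(\mathcal M|Du|(x)+\mathcal M|Du|(x')\big)
\]
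shows that $u$ is $C\Lambda A$-Lipschitz on $\R^k\setminus O$. In a Whitney triangulation of $O$, each $\sigma^*$ lies in a ball of radius $Ch_\sigma$ centered outside $O$. Hence $L_\sigma\le C\Lambda A$.

Apply Lemma~\ref{lem:whitney} with $s=k$, and extend $U$ and $v$ by $u$ outside $O$. By \eqref{eq:w2} the extensions are continuous, so $v$ is homotopic to $u$ relative to $\R^k\setminus O$. For each $k$-simplex $\sigma$, the map $v|_{\p\sigma}$ is nullhomotopic and $C\Lambda A$-Lipschitz. Let $v_0|_\sigma$ be a $C\Lambda A$-Lipschitz extension given by (L), and put $v_0=u$ outside $O$. The map $v_0$ is continuous, because
\begin{equation}\label{eq:close}
|v-v_0|\le C\Lambda Ah_\sigma\quad\text{on }\sigma
\end{equation}
by \eqref{eq:w1} and Morrey's inequality. Splitting a segment at its first and last points outside $O$ shows that $v_0$ is $C\Lambda A$-Lipschitz on $\R^k$.

By \eqref{eq:close}, the homotopy $\Pi((1-t)v+tv_0)$ is defined on all but finitely many simplices, and it is stationary on $O^{k-1}$ and outside $O$. So $v$ is homotopic to the map that equals $v$ on finitely many $k$-simplices $\sigma_i$ and equals $v_0$ elsewhere. Changing a map on a disc, relative to the boundary, adds to its class an element freely homotopic to the sphere formed by the two discs. Therefore $\alpha=\beta+\sum_i\alpha_i$, where $\beta$ is freely homotopic to $v_0$, and $\alpha_i$ is freely homotopic to the map $w_i$ whose hemispheres are the rescaled maps $v|_{\sigma_i}$ and $v_0|_{\sigma_i}$.

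By \eqref{eq:free}, $|\beta|\le C\Lambda A$. By \eqref{eq:w1}, $\|Dw_i\|_{L^p}\le C\Lambda Ah_{\sigma_i}$, so that
\[
\sum_i\|Dw_i\|_{L^p}^k\le C\Lambda^kA^k|O|\le C\Lambda^{k-p}A^k .
\]
Since $p>k$, a large $\Lambda=\Lambda(k,p,N)$ gives \eqref{eq:dec}.

\emph{Step 3: iteration.} Apply \eqref{eq:dec} to each nontrivial $\alpha_i$, and repeat. After $\nu$ rounds the remaining maps satisfy $\sum\|Dw_i\|_{L^p}^k\le2^{-\nu}A^k$. They are all nullhomotopic once $2^{-\nu}A^k\le\delta^k$. Thus $\alpha$ is a finite sum of classes $\beta$ with $\sum|\beta|^k\le C\sum_\nu2^{-\nu}A^k$, and one application of \eqref{eq:sum} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:ind}
Statements \textup{(R$_k$)} and \textup{(F$_k$)} hold for $1\le k\le n$.
\end{lemma}

\begin{proof}
Assume both for all indices smaller than $k$.

\emph{Proof of} (R$_k$). For $k=1$, reparametrize at constant speed. Let $k\ge2$ and $A\coloneqq\Lip(u|_{\p B^k})+\|Du\|_{L^p}$. By (L), $u|_{\p B^k}$ has a $CA$-Lipschitz extension $u_0$. After a fixed precomposition, $u_0$ equals a constant $y$ on a fixed cube inside $B^k$. There is $\alpha\in\pi_k(N,y)$ such that inserting a representative of $\alpha$ in this cube gives a map homotopic to $u$ relative to $\p B^k$. This difference class is freely homotopic to the sphere formed by $u$ and $u_0$. By Lemma~\ref{lem:class}, it has a $CA$-Lipschitz representative.

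\emph{Proof of} (F$_k$). Let $A\coloneqq\|Du\|_{L^p(\Sp^k)}$. Apply Lemma~\ref{lem:whitney} to $\bar u(x)\coloneqq u(x/|x|)$ on $O\coloneqq\{\frac14<|x|<1\}\subset\R^{k+1}$. On each $k$-simplex $\tau$, use \eqref{eq:w1} and (R$_k$) to replace $v$ by a $CL_\tau$-Lipschitz map $V$, homotopic to $v$ relative to $\p\tau$. If $\sigma$ is a $(k+1)$-simplex, then $V|_{\p\sigma}$ is homotopic to $\bar u|_{\p\sigma}$, hence nullhomotopic. By (L), $V$ has a $CL_\sigma$-Lipschitz extension to $\sigma$. By bounded overlap,
\[
\int_O|DV|^p\le C\sum_{\dim\sigma=k+1}h_\sigma^{k+1}L_\sigma^p\le C\int_O|D\bar u|^p\le CA^p .
\]
Since $L_\sigma\le C\Lip u$, the map $V$ is Lipschitz on $O$. It equals $v$ at the vertices, so its boundary values are $\bar u$ by \eqref{eq:w2}.

The simplices meeting the sphere $\{|x|=\frac12\}$ have $h_\sigma\ge c$, hence $L_\sigma\le CA$. On this sphere $V$ is therefore $CA$-Lipschitz. It is also homotopic to $u$, hence nullhomotopic. Use (L) to redefine $V$ on $\{|x|<\frac12\}$ as a $CA$-Lipschitz map.
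\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
We may assume $A\coloneqq\|Du\|_{p,X}>0$. Lipschitz maps are dense in $W^{1,p}(X;\R^l)$. This follows by induction over the skeleta, because on a simplex any map is the sum of the one-homogeneous extension of its boundary values and an element of $W^{1,p}_0$. Since $\dim X<p$, the approximation is also uniform. For a close enough Lipschitz approximation $u'$, the homotopy $\Pi((1-t)u+tu')$ joins $u$ to the Lipschitz map $\Pi\circ u'$, and its gradient has norm at most $CA$.

The map $\Pi\circ u'$ has a Lipschitz nullhomotopy, which proves the first assertion. If $N$ is $n$-tame, Lemmas~\ref{lem:straight} and~\ref{lem:ind} join $\Pi\circ u'$ to a $CA$-Lipschitz map by a homotopy whose gradient has norm at most $CA$. That map has a $CA$-Lipschitz nullhomotopy by Definition~\ref{def:tame}\,(a). Concatenate the three homotopies and reverse time.
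\end{proof}

Taking $X=\p\sigma$ and placing $\p\sigma\times I$ as a shell inside $\sigma$, we obtain the following consequence.

\begin{corollary}\label{cor:fill}
Let $N$ be $n$-tame with $n<p$, and let $\sigma$ be a simplex with $2\le\dim\sigma\le n+1$. Every nullhomotopic $u\in W^{1,p}(\p\sigma;N)$ extends to $W^{1,p}(\sigma;N)$ with $\|Du\|_{p,\sigma}\le C\|Du\|_{p,\p\sigma}$.
\end{corollary}

\subsection{Proof of the existence results}
The necessity of \cT{} in both theorems is proved in Section~\ref{sec:top}. Here we prove the other assertions, beginning with a single cell.

\begin{lemma}\label{lem:cell}
Let $Q_0\Subset Q$ and $f\in W^{1,p}(Q_1;N)$. Assume that $f_\#\gamma$ is trivial for every Lipschitz map $\gamma$ from a finite complex of dimension at most $m-1$ to $Q_1$. Then $f$ has an extension $F\in W^{1,p}(Q;N)$. If $N$ is $(m-1)$-tame or $Q_1$ is $(m-1)$-connected, one can achieve
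\[
\|DF\|_{L^p(Q)}\le C(d,p,Q_0,N)\,\|Df\|_{L^p(Q_1)}.
\]
\end{lemma}

\begin{proof}
Reflect $f$ across $\p Q_0$ to an open set $Q_1'\subset Q$, as in Section~\ref{sec:dom}. By Lemma~\ref{lem:white}\,(iii), the assumption on $f$ also holds in $Q_1'$.

Let $Y\subset Q$ be a closed cube whose interior contains $\overline{Q_0}$. For small $r>0$, triangulate $Y$ by simplices of diameter less than $r$. Let $K$ consist of the $d$-simplices that meet $Q_1+B_r$, together with their faces. If $r$ is small enough, then $K$ is connected, $K+\overline{B_r}\subset Q_1'$, and $\overline{Q_0}$ lies in the interior of $Y+a\subset Q$ for all $a\in B_r$. These choices do not depend on $f$. We construct $a\in B_r$ and $u\in W^{1,p}(K\cup Y^m;N)$ with $u=f(\cdot+a)$ on $K$.

Suppose first that $Q_1$, and hence $Q_1'$, is $(m-1)$-connected. This includes the case $m=1$. The inclusion of $K$ extends, simplex by simplex, to a Lipschitz map $\gamma\colon K\cup Y^m\to Q_1'$. Lemma~\ref{lem:white}\,(i), applied in a fixed smaller ball, gives $a$ such that $u\coloneqq f(\gamma(\cdot)+a)$ satisfies
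\begin{equation}\label{eq:skel}
\|Du\|_{p,K\cup Y^m}\le C\|Df\|_{L^p(Q_1)}.
\end{equation}

Otherwise $m\ge2$, so $K^{m-1}$ is connected. By Lemma~\ref{lem:white}, there is $a\in B_r$ such that $u\coloneqq f(\cdot+a)$ satisfies $\|Du\|_{p,K}\le C\|Df\|_{L^p(Q_1)}$ and is nullhomotopic on $K^{m-1}$. Proposition~\ref{prop:null}, with $n=m-1$, gives a homotopy $U$ on $K^{m-1}\times I$ from a constant to $u$. Extend $U$ by that constant to $Y^m\times\{0\}$. Then extend it by \eqref{eq:hep} over the simplices of $Y^m$ that are not in $K$, in order of increasing dimension. On these simplices put $u\coloneqq U(\cdot,1)$. If $N$ is $(m-1)$-tame, \eqref{eq:skel} holds again.

In both cases, extend $u$ to the remaining simplices of $Y$ by \eqref{eq:hom}. If $x\in Q_1\cap(Y+a)$, then $x-a\in K$. Therefore the map $F$ equal to $u(\cdot-a)$ on $Y+a$, and to $f$ elsewhere, is the required extension.
\end{proof}

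\begin{proof}[Proof of the existence statements in Theorem~\ref{thm:main}]
We first enlarge $\Om$ so that it contains the whole cells $\eps(Q+z)$, $z\in Z_\eps$. If $\lambda\ge\sqrt d$ it already does, and we let $\Psi_\eps$ be the identity. In general, let $\kappa$ be a collar of $\Om$. For a large constant $b$ and small $\eps$, these cells lie in $\hat\Om\coloneqq\Om\cup\kappa(\p\Om\times[0,b\eps))$. In the collar variable, map $[-b'\eps,b\eps)$ affinely onto $[-b'\eps,0)$, where $b'$ is a small constant. This defines a homeomorphism $\Psi_\eps\colon\hat\Om\to\Om$ that is the identity on $\Om(\eps\lambda/2)$, hence near the holes, and is bi-Lipschitz uniformly in $\eps$.

For $z\in Z_\eps$, define $f_z\in W^{1,p}(Q_1;N)$ by $f_z(x)\coloneqq f(\Psi_\eps(\eps(x+z)))$. If \cT{} holds, $f_z$ satisfies the assumption of Lemma~\ref{lem:cell} by Lemma~\ref{lem:T}\,(iii). If $f$ is extendable, then $f_z$ extends to the contractible set $Q$, and the assumption follows from Lemma~\ref{lem:white}\,(iii). In either case, fill each hole with the rescaled extension of $f_z$.

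Under the assumption in (ii), the estimate of Lemma~\ref{lem:cell} holds. It is invariant under scaling, and the sets $\Psi_\eps(\eps(Q_1+z))\subset\Om_\eps$ are disjoint. Summing over $z$ gives \eqref{eq:grad}. Each of these sets has measure at least $c\eps^d$, so $|\Om|\le C|\Om_\eps|$. Since $0<c\le|y|\le C$ on $N$, this gives \eqref{eq:Lp}.
\end{proof}

\begin{proof}[Proof of the existence statement in Theorem~\ref{thm:per}]
By scaling we may take $\eps=1$. Reflection extends $f$ to $E'\cap\Om(\mu_0)$, with $\mu_0=\mu_0(E)$. Let $Y$ be a periodic triangulation of $\R^d$ by simplices of diameter less than $r$. Let $K$ consist of the $d$-simplices that meet $E+B_r$, with their faces. For small $r<1$ we have $K\subset E'$.

Since $E'$ is $j$-connected, the inclusion of $K$ extends to a Lipschitz map $\gamma\colon K\cup Y^{j+1}\to E'$ that commutes with integer translations. Indeed, it suffices to treat one simplex in each of the finitely many orbits, in order of dimension. Fix $r'\in(0,r)$ smaller than the distance from the image of $\gamma$ to $\p E'$. Let $Y_\Om$ consist of the $d$-simplices that meet $\Om(\mu-1)$, with their faces. For large $\mu$, the map $f$ is defined near $\gamma(\sigma)+\overline{B_{r'}}$ for every $\sigma$ in $Y_\Om\cap(K\cup Y^{j+1})$.

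Suppose that $j+2\le m$, and let $\sigma$ be a $(j+2)$-simplex of $Y_\Om$. We claim that $f_\#(\gamma|_{\p\sigma})$ is trivial. First deform $\gamma|_{\p\sigma}$ within $E'$ to a map into $E$. If \cT{} holds, apply Lemma~\ref{lem:T}\,(iii). If $f$ is extendable, contract this map in a ball and apply Lemma~\ref{lem:white}\,(iii) to an extension of $f$. By periodicity, all the sets involved can be chosen within a fixed distance of $\sigma$. So the claim holds for $\mu$ large, depending only on $d,p,E,N$.

The sets $\gamma(\sigma)+B_{r'}$ have bounded overlap. By Lemma~\ref{lem:white}, there is $a\in B_{r'}$ such that $u\coloneqq f(\gamma(\cdot)+a)$ satisfies
\[
\|Du\|_{p,Y_\Om\cap(K\cup Y^{j+1})}\le C\|Df\|_{L^p(\Om\cap E)}
\]
and is nullhomotopic on each of the boundaries just considered.

Extend $u$ over the remaining simplices of $Y_\Om$ in order of increasing dimension $k$. For $j+2\le k\le m$ use Corollary~\ref{cor:fill}. The boundary values are nullhomotopic by the choice of $a$ if $k=j+2$, and because $\pi_{k-1}(N)=0$ otherwise. For $k>m$ use \eqref{eq:hom}. There are finitely many simplices up to translation, and each is a face of boundedly many others. Hence $\|Du\|_{p,Y_\Om}\le C\|Df\|_{L^p(\Om\cap E)}$.

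The map $\tilde f_1\coloneqq u(\cdot-a)$ is defined on $\Om(\mu)$. It agrees with $f$ on $\Om(\mu)\cap E$, because $E-a\subset K$. Finally, for $\mu\ge\sqrt d$ we have $|\Om(\mu)|\le C|\Om\cap E|$, which gives the $L^p$-bound.
\end{proof}

\subsection{Application: explicit criteria for common targets}

\begin{corollary}\label{cor:coh}
Let $Q_0\Subset Q$ and $1\le k\le m-1$, and assume that $\pi_i(N)=0$ for all $i\le m-1$ with $i\ne k$. Then $(Q_1,N)$ satisfies \cT{} if and only if $H^k(Q_1;\pi_k(N))=0$. For $k=1$ this means that every homomorphism $\pi_1(Q_1)\to\pi_1(N)$ is trivial.
\end{corollary}

\begin{proof}
Let $A$ be a finite complex homotopy equivalent to $Q_1$. Attach cells of dimension at least $m+1$ to $N$ to obtain an Eilenberg--MacLane space $N'=K(\pi_k(N),k)$. Every map $A^m\to N$ extends to a map $A\to N'$, and every map $A\to N'$ arises in this way up to homotopy. Such a map is nullhomotopic if and only if its restriction to $A^{m-1}$ is nullhomotopic in $N$. So \cT{} says that all maps $A\to N'$ are nullhomotopic, which is the stated condition.
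\end{proof}

By Theorem~\ref{thm:main} and Lemma~\ref{lem:tame}, all maps have extensions with \eqref{eq:Lp}--\eqref{eq:grad} exactly under the following conditions:
\[
\begin{array}{lll}
N=\Sp^1,& m\ge2:& H^1(Q_1;\Z)=0;\\
N=\Sp^k,& m=k+1:& H^k(Q_1;\Z)=0;\\
N=\R\mathrm P^2,& m=2:& H^1(Q_1;\Z_2)=0;\\
N=\SO(3),& m\in\{2,3\}:& H^1(Q_1;\Z_2)=0.
\end{array}
\]
In three dimensions, the subcritical case can be settled for all targets.

\begin{corollary}\label{cor:3d}
In the setting of Theorem~\ref{thm:main}, let $d=3$ and $2\le p<3$, and let $N$ be arbitrary. All maps have extensions with \eqref{eq:Lp}--\eqref{eq:grad} if and only if $N$ is simply connected or every component of $\p Q_0$ is a topological sphere.
\end{corollary}

\begin{proof}
If all components are spheres, $Q_1$ is simply connected by van Kampen's theorem. So either condition suffices, by Theorem~\ref{thm:main}. By Alexander duality, the first Betti number of $Q_1$ is the sum of the genera of the components. If it is positive, $\pi_1(Q_1)$ surjects onto $\Z$ and thus maps nontrivially to any nontrivial group. Corollary~\ref{cor:coh} concludes the proof.
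\end{proof}

In high-contrast models the holes are filled with a soft material. The maps are then defined on all of $\Om$, but their gradients are uniformly controlled only on $\Om_\eps$. Such maps are extendable by definition. For the targets in the table, Theorem~\ref{thm:main}\,(ii) therefore applies to them for every $p$ and isolated holes of any shape.

\section{Necessary conditions and counterexamples}\label{sec:nec}

\subsection{The topological obstruction}\label{sec:top}

\begin{proposition}\label{prop:nec}
Let $G=E$, or let $G=\R^d\setminus\overline{Q_0}$ with $Q_0\Subset Q$. Suppose that $(G,N)$ does not satisfy \cT. Then there is a ball $B\supset\overline Q$ such that, for every ball $B'\supset B$, some $f\in W^{1,p}(G\cap B';N)$ agrees on $G\cap B$ with no map in $W^{1,p}(B;N)$.
\end{proposition}

\begin{proof}
Let $X$ be a finite subcomplex of $G$ for which \cT{} fails, and let $B$ be an open ball containing $X\cup\overline Q$. Pushing along the collar gives a bi-Lipschitz embedding $\psi\colon G\to G$ with $\overline{\psi(G)}\subset G$ that is the identity near $X$. Let $X_1$ be a finite subcomplex whose interior contains $\overline{\psi(G\cap B')}$.

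There is a map $w\colon X_1^m\to N$, which we may take Lipschitz, that is not nullhomotopic on $X^{m-1}$. Extend it to $X_1$ by \eqref{eq:hom}. The extension is continuous in a neighborhood of $X_1^m$. Thus $f\coloneqq w\circ\psi$ belongs to $W^{1,p}(G\cap B';N)$, and $f_\#\iota$ is nontrivial for the inclusion $\iota$ of $X^{m-1}$. Since $\iota$ is nullhomotopic in $B$, Lemma~\ref{lem:white}\,(iii) excludes an extension.
\end{proof}

\begin{proof}[Proof of the necessity of \cT{} in Theorems~\ref{thm:main} and~\ref{thm:per}]
For Theorem~\ref{thm:main}, take $\eps$ so small that there is $z\in Z_\eps$, and take $B'\supset\eps^{-1}\Om-z$. Consider the restriction of $f(\cdot/\eps-z)$ to $\Om_\eps$. If it were extendable, the values of an extension in the hole $\eps(Q_0+z)$ would extend $f$ to $B$, which is impossible.

For Theorem~\ref{thm:per}, take $\eps$ so small that $\eps(B+z)\subset\Om(\eps\mu)$ for some $z\in\Z^d$, and use the same rescaling with $G=E$.
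\end{proof}

We now introduce model holes. For $1\le k\le d-1$, write $x=(x',x'')\in\R^{d-k}\times\R^k$ and set
\[
\Theta(x)\coloneqq(|x'|-\tfrac14,x'')\in\R^{k+1},\qquad H_k\coloneqq\{|\Theta|<\tfrac18\},\qquad\theta_k\coloneqq\Theta/|\Theta| .
\]
Then $H_k\Subset Q$ is a tubular neighborhood of a sphere of dimension $d-k-1$, and its complement is homotopy equivalent to $\Sp^k\vee\Sp^{d-1}$. The map $\theta_k$ is Lipschitz outside $H_k$. It identifies the boundary of each normal $(k+1)$-disc of $H_k$ with $\Sp^k$.

For example, if $Q_0=H_1$, $N=\Sp^2$ and $3\le p<d$, then \cT{} holds and uniform extensions exist. Here neither $Q_1$ nor $N$ is $(m-1)$-connected. The next result shows that such cases cannot be detected by a hypothesis on only one of the two.

\begin{corollary}\label{cor:univ}
Fix $d$ and $p$.
\begin{enumerate}
\item A target $N$ admits uniform extensions of all maps for every $Q_0\Subset Q$ if and only if $N$ is $(m-1)$-connected.
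\item A hole $Q_0\Subset Q$ admits uniform extensions of all maps for every $N$ if and only if $Q_1$ is $(m-1)$-connected. The same holds for $E$ in place of $Q_1$, in the interior sense of Theorem~\ref{thm:per}.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency follows from Theorems~\ref{thm:main} and~\ref{thm:per}. For necessity, note that \cT{} forces every continuous map $G\to N$ to be trivial on $\pi_k$ for $k\le m-1$.

For (i), take $Q_0=H_k$ and the maps $g\circ\theta_k$, with $g\colon\Sp^k\to N$ arbitrary. For (ii), $\overline{Q_1}$ is a retract of a compact smooth domain, hence of the double $N$ of that domain. The inclusion $Q_1\to N$ is then injective on all homotopy groups. For $E$, apply the same construction to $\overline E/\Z^d$ in the torus, and precompose with the covering map.
\end{proof}

\subsection{The case of a target that is not tame}
The following example adapts a construction of superlinear Lipschitz nullhomotopies from \cite{CDMW,CMW}.

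\begin{proposition}\label{prop:wild}
There is a closed simply connected manifold $N$ with the following property. If $5<p<d$ and $Q_0=H_4$, then $(Q_1,N)$ satisfies \cT{}, but \eqref{eq:grad} cannot be achieved for all $f$ with any constant, even for a fixed $\eps$ with $Z_\eps\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $W\coloneqq\Sp^2\vee\Sp^2$. By Hilton's theorem \cite{Hi}, the Whitehead product $\alpha=[\iota_1,[\iota_1,\iota_2]]$ generates an infinite cyclic direct summand of $\pi_4(W)$. Attach a $5$-cell $e$ along $\alpha$, and finitely many more along generators of a complementary summand. The resulting complex $P$ has $\pi_1(P)=\pi_4(P)=0$. Let $\chi\colon P\to\Sp^5$ collapse the complement of $e$. The group $\pi_5(P,W)$ is free abelian on the $5$-cells. Hence, if $F\colon(B^5,\Sp^4)\to(P,W)$ has boundary class $t\alpha$, then $\chi\circ F$ has degree $t$.

Up to homotopy equivalence relative to $W$, we may take $P$ to be a $5$-dimensional simplicial complex in $\R^{11}$. Let $N$ be the double of a smooth regular neighborhood of $P$. It retracts onto $P$. By general position, spheres of dimension at most $5$ in $N$ can be moved off the second copy of $P$ and then into the first. So $\pi_1(N)=\pi_4(N)=0$. Compose $\chi$ with the retraction, and approximate the result by a Lipschitz map that is constant on $W$. The integral formula for the degree then gives
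\begin{equation}\label{eq:deg}
|t|\le C\int_{B^5}|DF|^5
\end{equation}
for every $F\in W^{1,p}(B^5;N)$ whose boundary values lie in $W$ and represent $t\alpha$.

Since $5\le m\le d-1$, the $(m-1)$-skeleton of $\Sp^4\vee\Sp^{d-1}$ is $\Sp^4$. So \cT{} holds.

Let $g\colon\Sp^4\to W$ be a Lipschitz representative of $\alpha$. For $L\in\mathbb N$, let $\rho_L\colon\Sp^2\to\Sp^2$ be a based $CL$-Lipschitz map of degree $L^2$. By bilinearity of the Whitehead product, $g_L\coloneqq(\rho_L\vee\rho_L)\circ g$ represents $L^6\alpha$. The map $f_L\coloneqq g_L\circ\theta_4$ satisfies $|Df_L|\le CL$ outside $H_4$. If $F$ is any $W^{1,p}$ extension to $H_4$, then \eqref{eq:deg} holds with $t=L^6$ on almost every normal disc. Thus $\|DF\|_{L^p(H_4)}\ge cL^{6/5}$. Rescale $f_L$ around one hole of $\Om_\eps$ and let $L\to\infty$.
\end{proof}

\subsection{The case of unbounded holes}
The vanishing assumption on $\pi_k(N)$ in Theorem~\ref{thm:per} cannot be dropped, even for tame targets.

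\begin{proposition}\label{prop:rods}
Let $d\ge3$, $p\ge3$, $N=\Sp^2$ and $\Om=Q$. Let $E=E_2\times\R^{d-2}$, where $E_2\subset\R^2$ is the complement of the closed discs of radius $\frac14$ centered at the points of $\Z^2$. Then $(E,N)$ satisfies \cT{}, but for every $\mu$ and all small $\eps$, any constant in the gradient bound of Theorem~\ref{thm:per} is at least $c\eps^{-1/2}$.
\end{proposition}

\begin{proof}
The set $E$ is homotopy equivalent to a graph and $\pi_1(\Sp^2)=0$, so \cT{} holds.

Let $\Delta\subset\R^2$ be the disc of radius $\frac13$ centered at $0$. Take a smooth $\theta\colon\overline{E_2}\to\Sp^1$ that equals $1$ outside a bounded set and has degree $1$ on $\p\Delta$, compensated by degree $-1$ around a neighboring hole. Take a smooth $\varphi\colon\Sp^1\times\R/\Z\to\Sp^2$ of degree one that is constant on $\{1\}\times\R/\Z$. Put $f(x)\coloneqq\varphi(\theta(x_1,x_2),x_3)$ and $R\coloneqq1/\eps$. Then $\int_{E\cap RQ}|Df|^p\le CR^{d-2}$.

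Let $F\in W^{1,p}(\frac R2Q;\Sp^2)$ agree with $f$ on $E\cap\frac R2Q$, and let $\omega$ be the area form of total mass one. Since $p\ge3$, the form $F^*\omega$ is closed. For a.e.\ $y=(x_4,\dots,x_d)$, Stokes' theorem shows that the flux
\[
\Phi(t)\coloneqq\int_{\Delta\times\{t\}\times\{y\}}F^*\omega
\]
satisfies $\Phi(t+1)-\Phi(t)=\pm1$ for a.e.\ $t$, with a fixed sign. Hence $\int|\Phi|^{p/2}\,dt\ge cR^{1+p/2}$. By H\"older's inequality, $|\Phi(t)|^{p/2}\le C\int_{\Delta\times\{t\}\times\{y\}}|DF|^p$. Therefore $\int|DF|^p\ge cR^{d-2+p/2}$. Since $\frac12Q\subset\Om(\eps\mu)$ for small $\eps$, rescaling gives the claim.
\end{proof}

\section{Conclusions and possible generalizations}\label{sec:concl}

For compact targets, our results address the questions in \cite[Section~5]{GHP} as follows. Condition \cT{} is always necessary. If $\pi_1(N)$ is finite and $\pi_2(N)=\dots=\pi_{m-1}(N)=0$, it is also sufficient for every periodic set, by Theorem~\ref{thm:per} with $j=0$. This covers every $N$ with finite fundamental group for $2\le p<3$, and $\SO(3)$ for $p<4$. Finiteness of the lower homotopy groups is not necessary, as spherical holes show. It is not sufficient either, as $\SO(3)$ and a toroidal hole show in Corollary~\ref{cor:3d}.

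We do not characterize the validity of \eqref{eq:grad} for targets that are not tame, or for general unbounded holes when $m\ge3$. Propositions~\ref{prop:wild} and~\ref{prop:rods} show that \cT{} alone does not decide it in either case. We also do not know whether condition (b) of Definition~\ref{def:tame}, which enters only through \eqref{eq:free}, can be removed.

\appendix
\section{The homotopy type of a Sobolev map}\label{app}

\subsection*{Proof of Lemma~\ref{lem:white}}
(i) Take smooth maps $f^\nu\colon G\to\R^l$ with $\sum_\nu\|f^\nu-f\|_{W^{1,p}(V)}<\infty$ for all $V\Subset G$. For smooth maps, the stated inequality and its analogue without derivatives follow from Fubini's theorem. Apply them to $f^{\nu+1}-f^\nu$. For a.e.\ $a$ with $\gamma(X)+a\subset G$, the maps $f^\nu(\gamma(\cdot)+a)$ then converge in $W^{1,p}$ of every cell, and the limit is $f_a$. The compatibility of traces and the inequality pass to the limit. On $X^{m-1}$ the convergence is uniform, so the construction commutes with precomposition by Lipschitz maps into $X^{m-1}$.

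(ii) If $p>m$, this is Morrey's inequality. If $p=m$, we use the argument of Schoen and Uhlenbeck \cite{SU}. Identify an $m$-cell with $B^m$, call the map $w$, and extend it by $w(x/|x|)$ for $|x|>1$. By Poincar\'e's inequality, its mollifications satisfy
\[
\dist(w_\eta(x),N)^m\le C\int_{B(x,\eta)}|Dw|^m,
\]
which tends to zero uniformly on $\{|x|\le2\}$ as $\eta\to0$. Moreover, $w_\eta\to w$ uniformly on $\{|x|=2\}$. For small $\eta$, the map $\Pi\circ w_\eta$ thus shows that $w|_{\p B^m}$ is nullhomotopic.

(iii) Let $\Gamma\colon X\times I\to G$ be a homotopy from $\gamma_0$ to $\gamma_1$, which we may take Lipschitz, and let $r<\dist(\Gamma(X\times I),\p G)$. For fixed $b$, apply the above to $\Gamma(x,t)+tb$ on the complex $X\times I$, whose dimension is at most $m$. It follows that $f(\gamma_0+a)$ and $f(\gamma_1+a+b)$ are homotopic for a.e.\ $a$ with $a,a+b\in B_r$. By Fubini's theorem, $f(\gamma_0+a)$ and $f(\gamma_1+a')$ are homotopic for a.e.\ $(a,a')\in B_r\times B_r$. A stationary $\Gamma$ gives the first assertion, and a general $\Gamma$ gives the second.\qed

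\end{document}
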